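\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb}

\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lr}{\rightarrow}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\title[The nef cone of the moduli space of one-dimensional sheaves]{The nef cone of the moduli space of one-dimensional sheaves via linear algebra}
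\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The nef cone of the moduli space $\mathbf{M}_d$ of stable plane sheaves with Hilbert polynomial $dm+1$ was found by Woolf and by Choi and Chung by means of Bridgeland wall-crossing. We give a short proof that uses neither Bridgeland stability nor walls. A lemma of linear algebra shows that the Kronecker module $H^0(G)\otimes H^0(\mathcal{O}(1))\to H^0(G(1))$ is semistable for every semistable sheaf $G$ of multiplicity $d$ with $\chi(G)\ge d(d-2)/2$. The nontrivial extremal ray of the nef cone comes from the resulting morphism to a moduli space of Kronecker modules.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Arcara, Bertram, Coskun and Huizenga \cite{abch} and of Bayer and Macr\`i \cite{bayer}, the standard way to find the nef cone of a moduli space of sheaves on a surface has been to locate the largest wall in a space of Bridgeland stability conditions (see \cite{bertram, ch, lz, woolf}). We show here that for one-dimensional sheaves on the complex projective plane, a dimension count can take the place of this theory.

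Fix $d\geq 3$ and put $g=\binom{d-1}{2}$. We write $\bM_d$ for the moduli space of stable sheaves on $\PP^2$ whose Hilbert polynomial is $dm+1$. Let $p$ and $q$ be the projections of $\bM_d\times\PP^2$ to its two factors. By Le Potier \cite{lepot}, $\bM_d$ is a smooth irreducible projective variety with a universal sheaf $\cF$, and its Picard group is freely generated by
$$
A=\lambda(\cO_{pt})\quad\text{and}\quad D=\lambda(-d\cO+\cO_l),\qquad\text{where }\lambda(k)=\det p_!(\cF\otimes q^*k)
$$
and $l$ is a line. In particular the Picard number is two. (For $d\le 2$ the moduli space is a projective space.) The divisor $A$ is the pull-back of $\cO(1)$ by the map $\bM_d\lr|\cO_{\PP^2}(d)|$ sending a sheaf to its Fitting support.

Let $\bM'\subset\bM_d$ be the dense open set of sheaves $\cO_C(Z)$, where $C$ is a smooth curve of degree $d$ and $Z$ consists of $g$ distinct points of $C$ with $h^0(\cO_C(Z))=1$. Such a sheaf determines the pair $(C,Z)$, so $\bM'$ is also an open set of the relative Hilbert scheme of $g$ points. Choi and Chung \cite{cc} use this to define the following divisor.

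\begin{defi}\label{defL}
Fix a line $l\subset\PP^2$. The divisor $L\subset \bM_d$ is the closure of the locus of sheaves $\cO_C(Z)\in\bM'$ such that $Z$ meets $l$.
\end{defi}

Our purpose is to give a simple proof of their main theorem.

\begin{theo}[{\cite[Theorem 1.2]{cc}; see also \cite{woolf}}]\label{mainthm}
The nef cone of $\bM_d$ is spanned by $A$ and
$$
B=\begin{cases}
\frac{(d-2)^2(d+2)}{8}A+L & \text{for even } d,\\[1ex]
\frac{(d-1)(d+4)(d-3)}{8}A+L & \text{for odd } d.
\end{cases}
$$
\end{theo}

The proof runs as follows. Let $V=H^0(\cO_{\PP^2}(1))$. To a stable sheaf $G$ with Hilbert polynomial $dm+n$ we attach the multiplication map
\begin{equation}\label{eq:kron}
H^0(G)\otimes V\longrightarrow H^0(G(1)).
\end{equation}
If $n\ge d(d-2)/2$, this is a semistable Kronecker module, and its invariants produce a semiample divisor (\S\ref{sec:kron}). If $n\le d(d-1)/2$, the module is constant along an evident pencil of sheaves, so the divisor is not ample (\S\ref{sec:nef}). A twist of $\cF$ or of its dual satisfies both inequalities. To recognize the resulting divisor as $B$, we compute the class of $L$ from one exact sequence (\S\ref{sec:det}).

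The proof in \cite{cc} rests on Woolf's determination of the first Bridgeland wall \cite[Proposition 7.5]{woolf} and on the positivity theorem of \cite{bayer}. Here both are replaced by \S\ref{sec:kron}. Apart from textbook material and the facts from \cite{lepot} recalled above, we quote only the numerical criterion for semistability of Kronecker modules and the fact that duality preserves stability. No result of \cite{cc} or \cite{woolf} is used.

Several of the ideas have earlier sources. \'Alvarez-C\'onsul and King \cite{ack} proved, on any projective scheme, that the Kronecker module formed from two sufficiently large and sufficiently distant twists of a semistable sheaf is semistable. Quivers also supply the ample divisors in \cite{abch, bertram}. We pass from $\PP^2$ to $\PP^1$ by the spectral correspondence \cite{bnr}, and we measure a subspace by its growth under multiplication, as in linear versions of Kneser's theorem \cite{bsz}. Our test curves are essentially those of \cite{cc, woolf}. What we add is Lemma \ref{key} and the direct proof of the sharp bound in Proposition \ref{semistable}, which we have not found in the literature.

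In \S\ref{sec:contr} we describe the morphism defined by $B$ and comment on other Euler characteristics.

\section{Proof of Theorem \ref{mainthm}}

A \emph{family} over a smooth variety $S$ is an $S$-flat sheaf $\cG$ on $S\times\PP^2$ whose fibers are pure of dimension one, with Hilbert polynomial $dm+n$ for some $n$. We again write $p$ for the projection to $S$. In $\Pic(S)$, written additively, put
$$
\delta(\cG)=\det Rp_*\cG,\qquad \theta(\cG)=n\,\delta(\cG(1))-(n+d)\,\delta(\cG).
$$
Both classes commute with base change, and $\theta(\cG)$ is unchanged if $\cG$ is tensored with a line bundle from $S$ (\cite[Lemma 8.1.2]{HL}).

\subsection{Kronecker modules of one-dimensional sheaves}\label{sec:kron}

We begin with the linear algebra. Let $K=\CC(s)$ be the field of rational functions in one variable. Dimensions without a subscript are taken over $\CC$, and $KX$ is the $K$-span of $X$.

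\begin{lemm}\label{key}
Let $t$ be an endomorphism of a $K$-vector space $N$, and let $U\subset N$ be a finite-dimensional $\CC$-subspace. Put $W=U+sU+tU$ and $e=\dim W/U$. Then there is a subspace $U'\subset U$ such that $KU'$ is $t$-invariant and
$$
a:=\dim_K KU'\le e,\qquad \dim U/U'\le\binom{e-a}{2}.
$$
\end{lemm}

\begin{proof}
Every finite-dimensional $\CC$-subspace $X$ of a $K$-vector space satisfies
\begin{equation}\label{eq:growth}
\dim (X+sX)-\dim X\ \ge\ \dim_K KX.
\end{equation}
Indeed, the $K$-linear map $K\otimes_\CC X\lr K\otimes_\CC(X+sX)$ given by $1\otimes v\mapsto s\otimes v-1\otimes sv$ is injective, since one of its maximal minors is a characteristic polynomial in $s$. Its cokernel maps onto $KX$ by multiplication.

Now define
$$
U_0=U,\qquad U_{j+1}=\{v\in U\mid tv\in KU_j\},\qquad W_j=W\cap KU_j,\qquad f_j=\dim W_j/U_j.
$$
By induction the $U_j$ decrease. Let $r$ be the first index with $U_{r+1}=U_r$ and take $U'=U_r$. Then $KU'$ is $t$-invariant. Each $W_j$ contains $U_j+sU_j$, so $f_r\ge a$ by \eqref{eq:growth}.

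Let $j<r$. Since $t$ is $K$-linear, $U\cap KU_{j+1}=U_{j+1}$. Hence $X=U_j/U_{j+1}$ is a nonzero subspace of $N/KU_{j+1}$, and the subspace $W_j/W_{j+1}$ contains $X+sX$. By \eqref{eq:growth} we get $\dim W_j/W_{j+1}>\dim U_j/U_{j+1}$. Thus
$$
e\ge f_0>f_1>\dots>f_r\ge a.
$$
Moreover, $t$ induces an injection $U/U_{j+1}\hookrightarrow W/W_j$. Comparing dimensions gives
$$
1\le \dim U_j/U_{j+1}\le e-f_j\qquad(0\le j<r).
$$
The numbers $e-f_j$ on the right are distinct integers between $1$ and $e-a-1$, so their sum is at most $\binom{e-a}{2}$.
\end{proof}

A \emph{Kronecker module} is a linear map $H_0\otimes V\lr H_1$, with $H_0$ and $H_1$ nonzero and finite-dimensional. For $U\subset H_0$ let $VU$ be the image of $U\otimes V$. The module is \emph{semistable} if
$$
\frac{\dim VU}{\dim U}\ge\frac{\dim H_1}{\dim H_0}\qquad\text{for all subspaces }0\ne U\subset H_0.
$$
By the Hilbert--Mumford criterion, this holds if and only if some homogeneous $\mathrm{SL}(H_0)\times\mathrm{SL}(H_1)$-invariant polynomial of positive degree does not vanish at the module (\cite{king}, \cite[Proposition 2.4.1]{dm}).

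\begin{prop}\label{semistable}
Let $G$ be a semistable sheaf on $\PP^2$ with Hilbert polynomial $dm+n$, where $n\ge d(d-2)/2$. Then $H^1(G)=H^1(G(1))=0$, and the Kronecker module \eqref{eq:kron} is semistable.
\end{prop}

\begin{proof}
Put $\mu=n/d\ge (d-2)/2>0$. Choose coordinates $x,y,z$ such that $o=[0:0:1]\notin\Supp G$. The projection $\pi\colon[x:y:z]\mapsto[x:y]$ identifies $\PP^2\setminus\{o\}$ with the total space of $\cO_{\PP^1}(1)$, and it is finite on $\Supp G$. As $G$ is pure, $E=\pi_*G$ is a vector bundle. We have $H^i(E(m))=H^i(G(m))$, so $E$ has rank $d$. Multiplication by $z$ is a map $E\lr E(1)$, and the subsheaves of $G$ correspond under $\pi_*$ to the subsheaves $E'\subset E$ with $zE'\subset E'(1)$. Semistability of $G$ therefore says that
\begin{equation}\label{eq:higgs}
\chi(E')\le\mu\operatorname{rk}E'\qquad\text{whenever } zE'\subset E'(1).
\end{equation}

Let $U\subset H^0(G)$ be a subspace and put $e=\dim VU-\dim U$. We claim that
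\begin{equation}\label{eq:claim}
\dim U\le\mu e\qquad\text{if } e<d.
\end{equation}
Let $N$ be the generic fiber of $E$, and put $s=y/x$ and $t=z/x$. Then $U\subset N$, and division by $x$ identifies $VU$ with $U+sU+tU$. Take $U'$ and $a$ as in Lemma \ref{key}, and let $E'\subset E$ be the subbundle with generic fiber $KU'$. It has rank $a$, and $zE'\subset E'(1)$ because $KU'$ is $t$-invariant. The sections $U'\subset H^0(E')$ generate $E'$ generically, so $H^1(E')=0$. Hence $\dim U'\le\chi(E')\le\mu a$ by \eqref{eq:higgs}. Since $e-a-1\le d-2\le2\mu$, we obtain
$$
\dim U\le\mu a+\binom{e-a}{2}\le\mu a+\mu(e-a)=\mu e,
$$
as claimed.

Suppose that $H^1(E)\neq0$. Then $E$ has a line bundle summand of degree at most $-2$, so $h^0(E(1))-h^0(E)<d$. Thus \eqref{eq:claim} applies to $U=H^0(G)$ and gives $n\le h^0(G)<\mu d=n$, which is absurd. So $H^1(E)=0$, and hence $H^1(E(1))=0$. (This vanishing is also contained in \cite[Proposition 2.1.3]{dm}.)

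Now $h^0(G)=n$ and $h^0(G(1))=n+d$, so semistability of \eqref{eq:kron} means that $\dim U\le\mu e$ for every $U$. For $e<d$ this is \eqref{eq:claim}. For $e\ge d$ it follows from $\dim U\le n=\mu d$.
\end{proof}

\begin{coro}\label{semiample}
If $\cG$ is a family of semistable sheaves over $S$ with $n\ge d(d-2)/2$, then $\theta(\cG)$ is semiample.
\end{coro}

\begin{proof}
By Proposition \ref{semistable} and base change, $\cE_0=p_*\cG$ and $\cE_1=p_*\cG(1)$ are vector bundles of ranks $n$ and $n+d$, and every fiber of $\cE_0\otimes V\lr\cE_1$ is semistable. Given a point of $S$, choose a homogeneous invariant of positive degree that does not vanish at the corresponding module. After taking a power, we may assume that its degree is $kn(n+d)$ with $k\geq1$. Evaluating it fiber by fiber gives a section of
$$
(\det\cE_1)^{\otimes kn}\otimes(\det\cE_0)^{\otimes -k(n+d)}=k\,\theta(\cG)
$$
that is nonzero at the given point.
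\end{proof}

\subsection{The divisor $L$ as a determinant line bundle}\label{sec:det}

A family $\cG$ has a locally free resolution of length one that stays exact on the fibers. Dualizing it shows that $\cG^\vee=\mathcal{E}xt^1(\cG,q^*\omega_{\PP^2})$ is again a family, that its formation commutes with base change, and that $\cG^{\vee\vee}=\cG$. This duality preserves stability (\cite{maican}). By Serre duality, $Rp_*(\cG^\vee)[1]$ is the derived dual of $Rp_*\cG$. So on each fiber $h^i(G^\vee)=h^{1-i}(G)$, and $\delta(\cG^\vee)=\delta(\cG)$. Applying this to $\cG$ and $\cG(1)$, we get
\begin{equation}\label{eq:dual}
\theta(\cG^\vee(-1))=\theta(\cG).
\end{equation}

We use two kinds of test curves. First, fix a smooth plane curve $C_0$ of degree $d$ and a complete curve $T\subset\Pic^g(C_0)\subset\bM_d$. Then $A\cdot T=0$.

Second, fix a general pencil $P\subset|\cO(d)|$. It has $d^2$ distinct base points. All of its members are integral, since the non-integral curves have codimension $d-1\ge2$. For a set $Z$ of base points, the ideal sheaves $I_{Z,C}$ with $C\in P$ form a family $\cI_Z$ over $P$, defined by
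\begin{equation}\label{eq:pencil}
0\lr\cO_P(-1)\boxtimes\cO(-d)\lr\cO_P\boxtimes I_{Z,\PP^2}\lr\cI_Z\lr0.
\end{equation}
These sheaves and their twists are torsion free of rank one on integral curves, hence stable.

Since the fibers of $\cF$ have $\chi=1$, we may normalize $\cF$ so that $\delta(\cF)=0$. Then $\delta(\cF(-1))=-D$. The second difference of $m\mapsto[\cO(m)]$ in the Grothendieck group of $\PP^2$ is $[\cO_{pt}]$, so that of $m\mapsto\delta(\cF(m))$ is $A$. Hence $\delta(\cF(m))=mD+\frac{m(m+1)}{2}A$ for every integer $m$, and
\begin{equation}\label{eq:theta}
\theta(\cF(m))=D+\frac{(m+1)(dm+2)}{2}A.
\end{equation}

The next relation is obtained in \cite{cc} from intersection numbers. We derive it from an equation for $L$.

\begin{prop}\label{classL}
We have $L=D+(d-1)A$.
\end{prop}

\begin{proof}
Let $\bM^\circ\supset\bM'$ be the open set of sheaves $F$ with integral Fitting support and $H^1(F)=0$. We first check that its complement contains no divisor. By B\'ezout's theorem, no nonzero form of degree $d-3$ vanishes at all base points of $P$. As $h^0(\cO(d-3))=g$, there is a set $Z$ of $g$ base points with the same property. Then $I_{Z,C}(d-3)$ has $h^0=0$ and $\chi=-1$ for all $C\in P$. So $(\cI_Z(d-3))^\vee$ defines a complete curve $P_0\subset\bM^\circ$ with $A\cdot P_0=1$. The classes of $T$ and $P_0$ are independent, hence span $N_1(\bM_d)$. Suppose that $Y$ is a prime divisor disjoint from $\bM^\circ$. Then $Y$ misses $P_0$. It also misses $\Pic^g(C_0)$, because the line bundles of degree $g$ with $H^1\ne0$ have the form $\omega_{C_0}(-x_1-\dots-x_{g-2})$ and so lie in codimension at least two. Thus $Y\cdot P_0=Y\cdot T=0$ and $Y$ is numerically trivial, which is impossible.

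It is therefore enough to work over $\bM^\circ$. There $p_*\cF=\cO$ by our normalization. The Fitting support $\cC$ of $\cF$ is a divisor of class $\cO(A)\boxtimes\cO(d)$, and the evaluation map $\cO_\cC\lr\cF$ is injective on each fiber. We get an exact sequence
$$
0\lr\cO(-A)\boxtimes\cO(-d)\lr\cO\lr\cF\lr\cQ\lr0,
$$
where $\cQ$ is flat over $\bM^\circ$ with fibers of length $g$. It gives $\det p_*\cQ(m)=\delta(\cF(m))-\chi(\cO(m-d))A$. The equation of $l$ defines a map $p_*\cQ(-1)\lr p_*\cQ$ of vector bundles of rank $g$. The zero scheme $\Lambda$ of its determinant is supported where $\Supp\cQ$ meets $l$, and has class
$$
\det p_*\cQ-\det p_*\cQ(-1)=D+\left(\binom{d}{2}-\binom{d-1}{2}\right)A=D+(d-1)A.
$$

It remains to see that $\Lambda=L|_{\bM^\circ}$. The two agree as sets on $\bM'$. A finite set can be moved off $l$, so $\Lambda$ contains no $\mathrm{PGL}_3$-orbit. Since the components of $\bM^\circ\setminus\bM'$ are $\mathrm{PGL}_3$-invariant, every component of $\Lambda$ meets $\bM'$. Analytically locally on $\bM'$ we can write $Z=\{z_1,\dots,z_g\}$, and $\Lambda$ has the equation $\prod_i l(z_i)=0$. The maps $z_i$ and $(z_i,z_j)$, $i\neq j$, are submersions, because $\mathrm{PGL}_3$ acts doubly transitively on $\PP^2$. So the factors define smooth divisors without common components, and $\Lambda$ is reduced.
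\end{proof}

\subsection{The two extremal rays}\label{sec:nef}

By \eqref{eq:theta} and Proposition \ref{classL},
$$
\theta(\cF(m))=L+\frac{(m+2)(dm-d+2)}{2}A.
$$
The coefficient of $A$ is $\frac{(d-2)^2(d+2)}{8}$ for $m=\frac{d-2}{2}$, and $\frac{(d-1)(d+4)(d-3)}{8}$ for $m=-\frac{d+1}{2}$. In view of \eqref{eq:dual}, we have $B=\theta(\cG)$ for the family
\begin{equation}\label{eq:G}
\cG=\begin{cases}
\cF(\frac{d-2}{2}),\quad\ \ n=\frac{d(d-2)}{2}+1, & \text{for even } d,\\[1ex]
\cF^\vee(\frac{d-1}{2}),\quad n=\frac{d(d-1)}{2}-1, & \text{for odd } d.
\end{cases}
\end{equation}
In both cases $\cG$ is a universal family of stable sheaves with Hilbert polynomial $dm+n$, and
\begin{equation}\label{eq:range}
\frac{d(d-2)}{2}\le n\le\frac{d(d-1)}{2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The divisor $A$ is base point free, and $B$ is semiample by Corollary \ref{semiample}. So both are nef. By Proposition \ref{classL} they form a basis of $\Pic(\bM_d)$.

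Let $Z$ be a set of $\binom{d}{2}-n$ base points of $P$. The line bundles $\cO(-2)$ and $\cO(-1)$ on $\PP^2$ have no cohomology, so \eqref{eq:pencil} gives
$$
Rp_*\cI_Z(j)=\cO_P\otimes R\Gamma(I_{Z,\PP^2}(j))\qquad\text{for } j=d-2,\ d-1.
$$
Hence the fibers of $\cI_Z(d-2)$ have Euler characteristic $\binom d2-|Z|=n$, and $\theta(\cI_Z(d-2))=0$. By the universal property of $\cG$, this family defines a curve $P_1\subset\bM_d$ with
$$
A\cdot P_1=1,\qquad B\cdot P_1=0.
$$
We also have $A\cdot T=0$, and so $B\cdot T>0$, as $T$ is not numerically trivial. If $\alpha A+\beta B$ is nef, intersecting with $P_1$ and $T$ gives $\alpha\ge0$ and $\beta\ge0$.
\end{proof}

\section{The morphism defined by $B$}\label{sec:contr}

Choi and Chung ask for a geometric interpretation of $B$ (\cite[Remark 1.3]{cc}), and Woolf \cite{woolf} describes the fibers of the associated contraction. The proof above gives an explicit morphism. Let $\bN(3;n,n+d)$ be the moduli space of semistable Kronecker modules $\CC^n\otimes V\lr\CC^{n+d}$, that is, the $\operatorname{Proj}$ of the ring of invariants.

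\begin{coro}
With $\cG$ and $n$ as in \eqref{eq:G}, the Kronecker modules \eqref{eq:kron} of the fibers of $\cG$ define a morphism $\bM_d\lr\bN(3;n,n+d)$. The natural polarization pulls back to a positive multiple of $B$.
\end{coro}

\begin{proof}
By the proof of Corollary \ref{semiample}, for sufficiently divisible $k$ the invariants of degree $kn(n+d)$ give sections of $k\,\theta(\cG)=kB$ without common zeros.
\end{proof}

For example, the divisor $L+16A$ on $\bM_6$ comes from the map to $\bN(3;13,19)$ that sends $F$ to $H^0(F(2))\otimes V\lr H^0(F(3))$.

\begin{rema}
The bound in Proposition \ref{semistable} is sharp. Suppose that $d(d-3)/2\le n<d(d-2)/2$. Take $G=\cO_C(d-3)\otimes\cO_C(Z)$, with $C$ smooth and $Z$ effective of degree $n-d(d-3)/2$. The forms of degree $d-3$ give a subspace $U\subset H^0(G)$ with $\dim U=\binom{d-1}{2}$ and $e=d-1$. Then $\dim U=\frac{d-2}{2}\,e>\frac{n}{d}\,e$, so \eqref{eq:kron} is not a semistable module of dimension vector $(n,n+d)$.
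\end{rema}

\begin{rema}
The argument also recovers the nef cone of the moduli space $\bM(d,n)$ of semistable sheaves with any Hilbert polynomial $dm+n$, $d\ge3$, which is due to Woolf \cite{woolf}. After twisting and dualizing we may assume \eqref{eq:range}. By \cite{lepot}, $\bM(d,n)$ is a good quotient of a smooth variety carrying a family $\cG$, the class $\theta(\cG)$ descends to a line bundle $\Theta$, and $A$ and $\Theta$ form a basis of the rational Picard group. The sections in Corollary \ref{semiample} are invariant, so they descend and $\Theta$ is semiample. The pencil of \S\ref{sec:nef} and a curve in a fiber of the support map then show, as before, that $A$ and $\Theta$ span the nef cone.
\end{rema}

\begin{thebibliography}{99}

\bibitem{ack}
L.~\'Alvarez-C\'onsul and A.~King, \emph{A functorial construction of moduli of sheaves}, Invent. Math. \textbf{168} (2007), 613--666.

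\bibitem{abch}
D.~Arcara, A.~Bertram, I.~Coskun and J.~Huizenga, \emph{The minimal model program for the Hilbert scheme of points on $\mathbb{P}^2$ and Bridgeland stability}, Adv. Math. \textbf{235} (2013), 580--626.

\bibitem{bsz}
C.~Bachoc, O.~Serra and G.~Z\'emor, \emph{Revisiting Kneser's theorem for field extensions}, arXiv:1510.01354.

\bibitem{bayer}
A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. \textbf{27} (2014), 707--752.

\bibitem{bnr}
A.~Beauville, M.~S. Narasimhan and S.~Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. \textbf{398} (1989), 169--179.

\bibitem{bertram}
A.~Bertram, C.~Martinez and J.~Wang, \emph{The birational geometry of moduli space of sheaves on the projective plane}, arXiv:1301.2011.

\bibitem{cc}
J.~Choi and K.~Chung, \emph{The geometry of the moduli space of one-dimensional sheaves}, Sci. China Math. \textbf{58} (2015), 487--500; arXiv:1311.0134. Numbering refers to the arXiv version.

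\bibitem{ch}
I.~Coskun and J.~Huizenga, \emph{The nef cone of the moduli space of sheaves and strong Bogomolov inequalities}, arXiv:1512.02661.

\bibitem{dm}
J.-M. Dr\'ezet and M.~Maican, \emph{On the geometry of the moduli spaces of semi-stable sheaves supported on plane quartics}, Geom. Dedicata \textbf{152} (2011), 17--49.

\bibitem{HL}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{king}
A.~King, \emph{Moduli of representations of finite dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem{lepot}
J.~Le~Potier, \emph{Faisceaux semi-stables de dimension $1$ sur le plan projectif}, Rev. Roumaine Math. Pures Appl. \textbf{38} (1993), 635--678.

\bibitem{lz}
C.~Li and X.~Zhao, \emph{Birational models of moduli spaces of coherent sheaves on the projective plane}, arXiv:1603.05035.

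\bibitem{maican}
M.~Maican, \emph{A duality result for moduli spaces of semistable sheaves supported on projective curves}, Rend. Semin. Mat. Univ. Padova \textbf{123} (2010), 55--68.

\bibitem{woolf}
M.~Woolf, \emph{Nef and effective cones on the moduli space of torsion sheaves on the projective plane}, arXiv:1305.1465.

\end{thebibliography}

\end{document}
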